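\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}

\title{On the Complexity of Partitioning Triangulated Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A partitioning of a simplicial complex splits its faces into Boolean
  intervals, one for each facet. Every shelling gives one. We prove that it
  is NP-complete to decide whether a triangulated 3-sphere is
  partitionable, and even NP-hard to distinguish shellable 3-spheres from
  non-partitionable ones. The reduction encodes a planar formula in the
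  directions of the triangles around some edges, and uses a counting
  argument to make interior edges behave as if they were on a boundary. We
  also extend the result to higher dimensions, to approximate
  partitionings, and to the Stanley depth of Gorenstein rings.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many facts about triangulated spheres are proved by assembling the sphere
one simplex at a time, along a \emph{shelling}. Shellings always exist for
2-spheres~\cite{dk-algo} and for boundaries of convex polytopes~\cite{bm},
but some 3-spheres have none~\cite{lick}. In 1978, Danaraj and
Klee~\cite{dk-which} asked how efficiently shellability can be tested. The
problem is now known to be NP-complete for 2-dimensional
complexes~\cite{gpptw}. Pat\'ak and Tancer~\cite{pt} proved the same for
3-balls, and left open the case of spheres.

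\paragraph{Partitionings.}
In a shelling, the faces contributed by each facet form an interval of the
face poset. A \emph{partitioning} is any decomposition of the face poset
into intervals whose top elements are the facets, whether or not it comes
from an order. This weaker structure is enough to interpret the $h$-vector
of the complex~\cite[Section~III.2]{stanley}, and it is available more
widely, for instance for all complete simplicial fans~\cite{ko}. Stanley
conjectured that every Cohen--Macaulay complex, hence every sphere, is
partitionable. Duval, Goeckner, Klivans, and Martin~\cite{dgkm} found a
counterexample, which is not a manifold. They asked about balls, and these
are the subject of a recent preprint~\cite{balls}.

The complexity of recognizing partitionable complexes is Problem~35 in the
list of Kaibel and Pfetsch~\cite{kp}. Noble~\cite{noble} placed it in NP,
and Woodroofe~\cite{wood} recently proved that it is NP-complete for
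general complexes. To our knowledge, no hardness result has been published
for spheres, either for partitionability or for shellability.

\paragraph{Our results.}
We prove in Theorem~\ref{T:main} that partitionability is NP-complete for
triangulated 3-spheres. The dimension is optimal, since all 2-spheres are
partitionable. Moreover, our reduction turns satisfiable formulas into
\emph{shellable} spheres, and unsatisfiable ones into
\emph{non-partitionable} spheres. It thus gives the NP-hardness, on
3-spheres, of every property that follows from shellability and implies
partitionability. This is a common strengthening of the NP-hardness of
partitionability for complexes~\cite{wood} and of shellability for
balls~\cite{pt}.

A partitioning directs every triangle from one of its two tetrahedra to the
other, with exactly one source around each edge. Around a boundary edge,
where the tetrahedra form a path, no two triangles can then point towards
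each other. This transmits Boolean values, and we use it to encode a
formula. The difficulty is that a sphere has no boundary. Around each of
its edges there is also a sink, which can be placed so as to break the
transmission. We overcome this by building many copies of the formula
around a small common stock of vertices and edges. Some copy avoids all the
sources and sinks of the stock. In that copy, a gadget made of six flips
lets us keep the sinks away from the formula.

Several ingredients have precedents. Gluing many copies of a complex and
applying the pigeonhole principle is the method
of~\cite[Theorem~3.1]{dgkm}, and the ball with five tetrahedra that we call
a wire appears in~\cite[Remark~3.6]{dgkm}. Tetrahedra with two incoming and
two outgoing triangles are those of Lackenby's taut
triangulations~\cite{lack}. Reductions whose constraints are carried by the
tetrahedra around an edge were given by Burton and Spreer~\cite{bs} for
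taut angle structures, and by Burton, Colin de Verdi\`ere, and
de~Mesmay~\cite{bcm} for immersed normal surfaces. We start from the same
satisfiability problem as Pat\'ak and Tancer~\cite{pt}.

Section~\ref{S:prelim} collects what we need on shellings, partitionings,
and planar formulas. Section~\ref{S:thm} contains the gadgets and the proof
of the main theorem, and Section~\ref{S:variants} derives its variants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

\subsection{Background on shellings and partitionings}

All complexes are finite simplicial complexes and contain the empty face.
We write faces as words, such as $uvw$, and cones as $w*D$. For
$R\subseteq F$, let $[R,F]=\{\sigma\mid R\subseteq\sigma\subseteq F\}$.

A \emph{partitioning} of a pure complex assigns to each facet~$F$ a face
$R(F)\subseteq F$, so that every face lies in exactly one interval
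$[R(F),F]$. We then say that $F$ \emph{owns} this face. Adding a
simplex~$F$ to a complex is a \emph{shelling step}, with
\emph{restriction}~$R$, if the new faces are exactly those in $[R,F]$. A
pure complex is \emph{shellable} if it can be obtained from one facet by
adding the others by shelling steps. Shellable complexes are partitionable.

Disks and balls are always triangulated, and balls have dimension three. A
face of a disk is \emph{interior} if it is not a face of its boundary
cycle. We use the following classical facts. Disks and 2-spheres are
shellable, and every shelling of a disk contained in a 2-sphere extends to
a shelling of that sphere~\cite{dk-algo}. The union of two balls whose
intersection is a disk in both boundaries is a ball, and coning off the
boundary of a ball gives a 3-sphere~\cite{rs}.

\subsection{Growing a ball}

We enlarge a ball~$K$ by three operations.
\begin{itemize}
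\item To \emph{cover} a disk $D\subseteq\partial K$ is to add $w*D$, where
  $w$ is a new vertex.
\item Let $w$ be a vertex of $\partial K$, and let $D$ be a disk whose
  boundary is the link of~$w$ in~$\partial K$ and whose interior faces are
  not in~$K$. To \emph{unfold} $w$ into~$D$ is to add $w*D$. On the
  boundary, this replaces the star of~$w$ with~$D$.
\item Let $abc$ and $abd$ be two triangles of $\partial K$ with
  $cd\notin K$. The \emph{flip} $ab\to cd$ adds the tetrahedron $abcd$.
\end{itemize}

\begin{lemma}\label{L:grow}
  Each of these operations gives a ball, and can be performed by shelling
  steps. Coning off $\partial K$ can also be performed by shelling steps.
\end{lemma}
\begin{proof}
  Each operation attaches a ball along a disk. To cover~$D$, follow a
  shelling of~$D$. If the triangle~$\tau$ has restriction~$R$ (empty for
  the first triangle), then $\tau\cup w$ has restriction $R\cup w$. Coning
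  off $\partial K$ is similar. To unfold~$w$, shell the 2-sphere
  $(w*\partial D)\cup D$, starting with $w*\partial D$. If $\tau\in D$ has
  restriction~$R$, then so has $\tau\cup w$. A flip is a shelling step with
  restriction~$cd$.
\end{proof}

\subsection{Sources and sinks}

An \emph{orientation} of a triangulated 3-sphere will mean a choice, for
every triangle, of a direction from one of its two tetrahedra to the other.
Let $\sigma$ be a vertex or an edge of a tetrahedron~$F$. Then $F$ is a
\emph{source at}~$\sigma$ if all triangles of~$F$ containing~$\sigma$
leave~$F$, and a \emph{sink at}~$\sigma$ if they all enter~$F$. In both
cases $F$ is \emph{critical at}~$\sigma$. We call $\sigma$ \emph{regular}
if there is exactly one source and exactly one sink at~$\sigma$.

\begin{lemma}\label{L:regular}
  Given a partitioning of a 3-sphere, direct every triangle away from its
  owner. Then all vertices and edges are regular.
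\end{lemma}
\begin{proof}
  The triangle $F\setminus y$ leaves~$F$ if and only if $y\notin R(F)$.
  Hence $F$ is a source at~$\sigma$ if and only if $R(F)\subseteq\sigma$,
  that is, if and only if $F$ owns~$\sigma$. So the source is unique. The
  tetrahedra around an edge form a cycle, in which sources and sinks
  alternate, so edges are regular.

  The link of a vertex~$x$ is a 2-sphere, so Euler's formula gives
  \begin{equation}\label{E:euler}
    \sum_{\rho\ni x}(-1)^{|\rho|}=1.
  \end{equation}
  The faces containing~$x$ are partitioned by the intervals
  $[R(F)\cup x,F]$ with $x\in F$. Such an interval contributes~$1$ to the
  sum if $R(F)\cup x=F$, which says that $F$ is a sink at~$x$. Otherwise it
  contributes~$0$.
\end{proof}

\begin{lemma}\label{L:opposite}
  In any orientation, a tetrahedron that is critical at none of its
  vertices is critical at exactly two of its edges, and these are opposite.
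\end{lemma}
\begin{proof}
  Any three of its triangles share a vertex, so exactly two triangles leave
  it and two enter it. It is critical at the common edge of the first two
  and at the common edge of the last two.
\end{proof}

We will also use an immediate observation: if two triangles around an edge
point towards each other along a path of tetrahedra, then this path
contains a sink at that edge.

\subsection{The partitionability problem}

\begin{problem}[\textsc{Sphere-Partitionability}]\ \\
  \textbf{Input}: A simplicial complex $S$ homeomorphic to the 3-sphere.\\
  \textbf{Output}: Is $S$ partitionable?
\end{problem}
The complex is given by its list of facets, and its topological type is a
promise. The map~$R$ is a certificate that can be checked in polynomial
time, so the problem is in NP.

\subsection{Planar formulas}

The \emph{incidence graph} of a formula in conjunctive normal form has a
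node for each variable and each clause, and an arc for each occurrence of a
variable in a clause. We say that the formula is \emph{planar} if this
graph is connected and is given with a plane drawing in which, around each
variable, the positive occurrences are consecutive.

\begin{theorem}[de Berg and Khosravi~\cite{dbk}]\label{T:planar}
  Satisfiability is NP-complete for planar formulas with at most three
  literals per clause.
\end{theorem}

In~\cite{dbk} the variables lie on a line, with the positive occurrences
above it and the negative ones below it, which gives the required
consecutiveness. Connectedness is easy to add. If a region of the drawing
is incident to variables $x$ and~$x'$ of different components, place in it
a clause made of a new variable, a literal of~$x$, and a literal of~$x'$.
Give each of the last two the sign of a neighboring occurrence of its
variable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
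\section{NP-hardness of detecting partitionability}\label{S:thm}

Our goal is the following statement.

\begin{theorem}\label{T:main}
  From a planar formula~$\Phi$ with at most three literals per clause, one
  can compute in polynomial time a triangulated 3-sphere~$S$ that is
  shellable if $\Phi$ is satisfiable, and not partitionable otherwise. In
  particular, \textsc{Sphere-Partitionability} is NP-complete.
\end{theorem}

\subsection{Gadgets}

The \emph{formula gadget} is built on a plane graph, the \emph{frame}. It
forces a satisfying assignment provided that it contains no sink at certain
edges. The \emph{comparator} forces two triangles to have the same
direction. The \emph{rails} are long paths that stay on the boundary while
our ball grows, and that carry a direction from one comparator to the next.

\paragraph*{The frame.}
By repeating literals, assume that every clause of~$\Phi$ has exactly three
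of them. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ with the three
clauses
\[
  (\ell_1\vee\ell_1)\vee(y\vee z),\qquad
  (\neg y\vee\neg y)\vee(\ell_2\vee\ell_2),\qquad
  (\neg z\vee\neg z)\vee(\ell_3\vee\ell_3),
\]
where $y$ and $z$ are new variables. This only subdivides and doubles arcs,
so the resulting formula~$\Psi$ is planar. Two occurrences within the same
parentheses form a \emph{pair}, and they are consecutive around their
clause. For each variable, list its occurrences in clockwise order, with
the positive ones first.

\begin{lemma}\label{L:order}
  If $\Psi$ is satisfiable, so is $\Phi$. If $\Phi$ is satisfiable, there
  are an assignment of the variables of~$\Psi$ and a total order on all
  occurrences such that:
  \begin{enumerate}
  \item the occurrences of a true variable come in the order of its list,
    and those of a false variable come in the reverse order;
  \item every clause has a pair whose later occurrence is a true literal.
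  \end{enumerate}
\end{lemma}
\begin{proof}
  The three new clauses imply the old one. Conversely, satisfy~$\Phi$ and
  choose a true literal~$\ell_i$ in each clause. Let $y$ be true exactly
  when $i=2$, and $z$ exactly when $i=3$. Order the occurrences variable by
  variable as in~(1), starting with the false new variables. If $i\neq1$,
  the pair $(y\vee z)$ is as required for the first clause. In all other
  cases, the clause has a pair made of two copies of a true literal.
\end{proof}

The frame~$G$ is obtained from the incidence graph of~$\Psi$ by subdividing
each arc with one or two nodes, called \emph{relays}. It is a simple
connected plane graph. A \emph{corner} at a node is the angle between two
consecutive arcs. At each end of each arc, we call one of the two sides of
the arc its \emph{front} and the other its \emph{back}. We also call some
corners \emph{gaps}. The rules are as follows.
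\begin{itemize}
\item At a variable, the front is the clockwise side for a positive
  occurrence, and the counterclockwise side for a negative one. The gap is
  the corner from the last occurrence of the list to the first.
\item At a clause, the fronts of the two arcs of a pair face the corner
  between them. There is no gap.
\item At a relay, both fronts face one corner. The other corner is the gap.
\item On every arc, the front at one end is the back at the other end.
\end{itemize}
Along the path of an occurrence, the front thus changes sides once per arc.
We choose this path to have two or three arcs, so as to match the fronts
prescribed at its two ends.

\paragraph*{The formula gadget.}
We now define a complex~$X$. It has two vertices $u$ and~$\bu$ for each
node~$u$ of~$G$, and a \emph{side vertex} for each side of each arc.

Consider an arc with ends $u$ and~$v$. Let $a$ be the vertex of its front
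at~$u$, and $b$ the vertex of its front at~$v$. The \emph{wire} of this arc
consists of the five tetrahedra
\[
  M=uv\bu\bv,\qquad A_u=uv\bu a,\qquad A_v=uv\bv b,\qquad
  B_u=u\bu\bv b,\qquad B_v=v\bu\bv a.
\]
In other words, two triangles of~$M$ are coned to~$a$ and the other two
to~$b$. The wire is a shellable ball, and its boundary is the suspension of
the cycle $(u,v,\bv,\bu)$ with apices $a$ and~$b$. We name its eight
boundary triangles:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
  base: & $\bu\bv a$, $\bu\bv b$ & top: & $uva$, $uvb$\\
  front door at $u$: & $u\bu a$ & back door at $u$: & $u\bu b$\\
  front door at $v$: & $v\bv b$ & back door at $v$: & $v\bv a$
\end{tabular}
\end{center}
For each corner at a node~$u$ that is not a gap, we also add a
\emph{spacer} $u\bu qq'$, where $q$ and~$q'$ are the side vertices facing
that corner. It joins two doors, and its base is $\bu qq'$.

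The complex~$X$ is the union of the wires and spacers. Their bases form a
connected planar surface~$\Sigma$, which can be drawn by placing $\bu$ at
the node~$u$ and the side vertices beside the midpoints of the arcs. The
link of a side vertex in~$\Sigma$ is a path, so side vertices lie on
$\partial\Sigma$.

The edge $u\bu$ is the \emph{hinge} of~$u$. The tetrahedra of~$X$ around it
form a cycle if $u$ is a clause, and a path otherwise. In this cycle or
path, each wire contributes $A_u,M,B_u$, in this order from its front door
to its back door. The \emph{open edges} of~$X$ are the edges~$uv$ of the
wires and the hinges of the variables and relays. Around an open edge~$g$,
the tetrahedra of~$X$ form a path. Its two \emph{end triangles} have the
form $g\cup q$, where $q$ is a side vertex.

\begin{lemma}\label{L:attach}
  Let $K$ be a ball with $K\cap X=\Sigma\subseteq\partial K$. The wires and
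  spacers can be attached to~$K$ one at a time, each along a disk, so
  $K\cup X$ is a ball. If $\Phi$ is satisfiable, the tetrahedra of~$X$ can
  be added by shelling steps.
\end{lemma}
\begin{proof}
  A \emph{schedule} is an order on the arcs of~$G$, together with the
  following choices. Whenever an arc~$e$ is not the first at one of its
  ends~$u$, we choose a corner at~$u$, other than the gap, between~$e$ and
  an earlier arc. We say that $e$ is \emph{entered} at~$u$ through the side
  facing this corner. Schedules exist: the arcs at each variable or clause
  can be taken clockwise, no arc joins two such nodes, and relays impose no
  condition.

  Given a schedule, we attach, for each arc in turn, the spacers of its
  chosen corners and then its wire. One spacer per clause is left, and we
  attach these last. A spacer $u\bu qq'$ of the first kind meets the
  current ball in its base and one door $u\bu q$, so it is a shelling step
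  with restriction~$uq'$. A spacer of the second kind meets it in its base
  and two doors, so it is a shelling step with restriction~$uqq'$. A wire
  meets the current ball in its base and in the doors through which its arc
  is entered, at most one at each end. All these intersections are disks,
  which proves the first claim.

  Suppose that an arc is not entered through the front at both ends, say
  not at~$u$. Then its wire can be added by shelling steps. Start
  with~$B_u$, whose restriction is~$u\bv$ if the back door at~$u$ is
  present, and $u$ otherwise. Continue as follows, where restrictions are
  given in parentheses.
  \begin{center}
  \begin{tabular}{l|llll}
    door present at $v$ & \multicolumn{4}{l}{remaining steps}\\ \hline
    none  & $M\ (v)$      & $B_v\ (va)$  & $A_u\ (ua)$ & $A_v\ (vb)$\\
    front & $A_v\ (uv)$   & $M\ (v\bu)$  & $B_v\ (va)$ & $A_u\ (ua)$\\
    back  & $B_v\ (v\bu)$ & $M\ (uv)$    & $A_u\ (ua)$ & $A_v\ (vb)$
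  \end{tabular}
  \end{center}

  It remains to find, when $\Phi$ is satisfiable, a schedule in which no
  arc is entered through the front at both ends. Apply Lemma~\ref{L:order},
  and select in each clause a pair whose later occurrence is true. Go
  through the occurrences in order.
  \begin{itemize}
  \item For the earlier occurrence of a selected pair, take the arcs of its
    path from the variable to the clause.
  \item For the later occurrence of a selected pair, take them from the
    clause to the variable.
  \item For any other occurrence, take them from the variable to the
    clause, but omit the last one.
  \end{itemize}
  Each of these arcs is the first at one of its ends, except possibly the
  final arc in the second case. That arc corresponds to a true literal. By
  Lemma~\ref{L:order}(1), at its variable it is either the first arc or
  entered through the back. Finally, take the two omitted arcs at each
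  clause. The back of each of them faces an arc of the selected pair, so we
  can enter it through the back.
\end{proof}

\begin{lemma}\label{L:logic}
  Let $X$ be a subcomplex of a 3-sphere with an orientation. Assume that
  the hinges of the clauses are regular, and that no tetrahedron of~$X$ is
  a sink at an open edge. Then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
  Say that $u$ \emph{serves} the arc~$uv$ if the triangle $uv\bu$ is
  directed from~$M$ to~$A_u$. Around the hinge of~$u$, this triangle then
  points towards the front door of the wire. We make three observations.
  \begin{enumerate}
  \item Every arc is served by one of its ends. Otherwise $uv\bu$ and
    $uv\bv$ both enter~$M$, which is then a sink at the open edge~$uv$.
  \item A relay does not serve both of its arcs, and a variable does not
    serve both a positive and a negative occurrence. Otherwise two
    triangles point towards each other in the path around its hinge, and
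    $X$ contains a sink at this open edge.
  \item A clause does not serve all four of its arcs. Otherwise each pair
    gives a different sink at its hinge.
  \end{enumerate}
  Let a variable be true if and only if it serves a positive occurrence.
  Each clause has an arc that it does not serve. Follow the path of this
  arc, using (1) and~(2) alternately. We find that the variable at the
  other end serves this occurrence, and by~(2) the literal is true. So
  $\Psi$ is satisfiable, and Lemma~\ref{L:order} applies.
\end{proof}

\paragraph*{The comparator.}
Let $w$ be a boundary vertex of a ball~$K$, and let $C$ be its link in
$\partial K$. Suppose that $C$ contains an edge~$g$, a path~$h$ with two
edges, and an edge~$g'$. Suppose also that these three paths are
vertex-disjoint, and that no edge of~$K$ joins two of them. Traversing~$C$
in the appropriate direction, we can label their vertices $1,\dots,7$ in
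cyclic order so that $g=12$, $h=(3,4,5)$, and $g'=67$.

Let $D$ be the following disk with boundary~$C$. The heptagon $(1,\dots,7)$
is triangulated by
\[
  123,\quad 137,\quad 347,\quad 467,\quad 456,
\]
and each of the three regions cut off by the chords $23$, $56$, and $71$ is
coned from a new vertex. To \emph{compare $g$ and $g'$ at $w$ using $h$},
we first unfold $w$ into~$D$. We then perform six flips:
\begin{center}
\begin{tabular}{l|cccccc}
  flip & $13\to27$ & $37\to24$ & $27\to14$ & $47\to16$ & $46\to15$ &
  $16\to57$\\ \hline
  tetrahedron & $1237$ & $2347$ & $1247$ & $1467$ & $1456$ & $1567$
\end{tabular}
\end{center}
Finally, we cover the resulting disk bounded by~$C$ with a new vertex, which
takes over the name~$w$.

The chords involved are pairwise distinct, and each joins two different
paths among $g,h,g'$. So all these operations are legal. These chords are
the only new edges between old vertices, and the boundary sphere is the
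same as before. The six tetrahedra of the flips form the \emph{core} of the
comparator, and the edges $27$ and~$16$ are its \emph{axes}.

In a 3-sphere whose tetrahedra are ordered by their time of attachment, a
directed triangle points \emph{forward} if it goes from the earlier of its
two tetrahedra to the later one, and \emph{backward} otherwise.

\begin{lemma}\label{L:comparator}
  Assume that both axes are regular, and that no tetrahedron of the core is
  critical at a vertex or at an edge of~$h$. Assume also that none is
  critical at an endpoint of $g$ or~$g'$. Then the triangles $124\supset g$
  and $467\supset g'$ both point forward or both point backward.
\end{lemma}
\begin{proof}
  Lemma~\ref{L:opposite} applies to the whole core. The tetrahedra
  around~$27$ are $1237$, $2347$, and $1247$. Since $2347$ is not critical
  at~$34$, it is not critical at~$27$. So $1247$ is critical at~$27$, hence
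  also at~$14$. It is the earlier tetrahedron of both $124$ and~$147$.
  Therefore $124$ points forward if and only if $147$ does.

  The tetrahedra around~$16$ are $1467$, $1456$, and $1567$. Since $1456$
  is not critical at~$45$, it is not critical at~$16$. So $1467$ is
  critical at~$16$, hence also at~$47$. It is the later tetrahedron of both
  $147$ and~$467$. Therefore $147$ points forward if and only if $467$
  does.
\end{proof}

\paragraph*{The rails.}
Cone off each boundary cycle of~$\Sigma$ to get a 2-sphere. For each side
vertex~$q$, let $x$ be its successor on its boundary cycle, and let $o$ be
the apex of the corresponding cone. Subdivide the triangle $qxo$ by drawing
a path $(x,r_0,r_1,\dots,r_L)$ inside it and joining every~$r_i$ to both
$q$ and~$o$. The length~$L$ is fixed below. We call $(r_1,\dots,r_L)$ the
\emph{rail of}~$q$, and denote the resulting sphere by~$T$.

The rail of~$q$ lies in the link of~$q$, and has no other neighbor
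in~$\Sigma$. The only edges of~$T$ between rail vertices are the edges of
the rails. Of the two triangles at an edge of the rail of~$q$, we
\emph{mark} the one containing~$q$.

A \emph{move} transforms a simplicial 2-sphere containing the rails into
another one, by replacing a disk~$D_1$ with a disk~$D_2$ that has the same
boundary. We require that every interior face of~$D_1$ and of~$D_2$ have a
vertex off the rails. If the marked triangle at a rail edge is in~$D_1$,
the mark passes to the triangle of~$D_2$ at this edge. The inverse of a
move is a move, and it restores the marks.

A ball~$K$ with the rails on its boundary is \emph{tidy} if the following
holds: every face of~$K$ whose vertices are all on~$\partial K$, but not
all on the rails, is a face of~$\partial K$.

\begin{lemma}\label{L:move}
  Every move on $\partial K$ can be realized, up to renaming the vertices
  off the rails, by coverings and one unfolding. The new ball is tidy and
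  has no new edge between rail vertices. The number of added tetrahedra is
  linear in the sizes of the two spheres.
\end{lemma}
\begin{proof}
  Covering the star of a boundary vertex~$x$ just replaces $x$ with a new
  vertex~$x'$ on the boundary. To \emph{refresh} the ball, do this once for
  every boundary vertex off the rails.

  A refreshed ball is tidy. Indeed, let $\sigma$ be a face with all its
  vertices on the new boundary, but not all on the rails, and let $x'$ be
  its most recent vertex. Then $\sigma$ was created when the star of~$x$
  was covered. Since $x\notin\sigma$, it was on the boundary at that time.
  A later covering only removes from the boundary faces containing the
  vertex that it replaces, so $\sigma$ is still there.

  Now cover~$D_1$ with a vertex~$w$, refresh, unfold $w$ into~$D_2$ using
  new interior vertices, and refresh again. To see that the unfolding is
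  legal, consider an interior face of~$D_2$ with all its vertices
  on~$\partial D_2$. It has a vertex off the rails. It is not a boundary
  face, because the move produces a simplicial sphere. By tidiness, it is
  not in the ball. The other claims are clear.
\end{proof}

\begin{lemma}\label{L:hub}
  A sequence of $O(|T|)$ moves transforms $T$ into a sphere~$T^*$ in which
  all the marked triangles have a common vertex~$w$ off the rails.
\end{lemma}
\begin{proof}
  Let $Y$ be a spanning tree of the graph of~$\Sigma$. Stellarly subdivide
  all the triangles of~$T$, then all the edges of~$T$ that are not rail
  edges, and repeat this once on the result. Each subdivision is a move.
  The triangles meeting~$Y$ now form a regular neighborhood~$N$ of~$Y$,
  which is a disk disjoint from the rails.

  For each side vertex~$q$, consider the disk of~$T$ formed by the cone
  from~$q$ over its rail. It meets~$Y$ only in~$q$, so its part outside~$N$
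  is a disk attached to~$N$ along one arc. These parts are pairwise
  disjoint. Their union with~$N$ is thus a disk that contains all the
  marked triangles and has all the rails on its boundary. The last move
  replaces it with the cone from~$w$ over its boundary.
\end{proof}

\subsection{Proof of the reduction}

Consider all the pairs $(g,q)$ where $g$ is an open edge of~$X$ and
$g\cup q$ is one of its two end triangles. List each of them five times, to
obtain $(g_1,q_1),\dots,(g_k,q_k)$. Choose a prime~$p$ with
$60k\leq p\leq120k$, and let $L=12kp$.

For each~$j$ we introduce three \emph{roles}, $s_j$, $h_j$, and~$h'_j$. To
each of them we allocate $p$ \emph{segments} of the rail of~$q_j$, indexed
by the field~$\F_p$. A segment is a path with two edges. The rails are long
enough to choose the $3kp$ segments pairwise disjoint and non-adjacent.
Identify the $3k$ roles with distinct elements of~$\F_p$.

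We start with a cone over~$T$ and perform $p^2$ \emph{rounds}, indexed by
$(\alpha,\beta)\in\F_p^2$. In round $(\alpha,\beta)$, the role~$r$ is
played by its segment of index $\alpha+\beta r$. Within a round, $h_j$
and~$h'_j$ denote the segments playing these roles, and $s_j$ denotes the
first edge of the segment playing the role~$s_j$. A round starts and ends
with a ball whose boundary is a copy of~$T$, and has six steps.
\begin{enumerate}
\item Pass from $T$ to $T^*$, using Lemmas \ref{L:move} and~\ref{L:hub}.
\item For $j=1,\dots,k-1$, compare $s_j$ and $s_{j+1}$ at~$w$ using~$h'_j$.
\item Return to $T$ by the inverses of the moves of Step~1.
\item Attach a new copy of~$X$ along $\Sigma\subset T$.
\item For $j=1,\dots,k$, compare $g_j$ and $s_j$ at~$q_j$ using~$h_j$.
\item Return to $T$ by moves. This is possible because, by
  Lemma~\ref{L:attach}, Step~4 changed the boundary by replacing disks
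  disjoint from the rails.
\end{enumerate}
After the last round we cone off the boundary, and call the result~$S$. Its
tetrahedra are ordered by time of attachment, arbitrarily within each copy
of~$X$.

\begin{proposition}\label{P:sphere}
  The complex~$S$ is a 3-sphere with $p^{O(1)}$ tetrahedra, computable in
  polynomial time. If $\Phi$ is satisfiable, then $S$ is shellable.
\end{proposition}
\begin{proof}
  We must check that the comparators are legal. Their three paths are
  disjoint and lie in the required link, by Lemma~\ref{L:hub} in Step~2 and
  by the choice of~$q_j$ in Step~5. It remains to see that no edge joins
  two of these paths beforehand.

  Edges between different segments are created only by comparators. Two
  segments allocated to roles $r\neq r'$ are used together in only one
  round, since $\alpha+\beta r$ and $\alpha+\beta r'$ determine
  $(\alpha,\beta)$. Within a round, two roles share at most one comparator.
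  This settles the case of two paths on the rails.

  An endpoint of~$g_j$ is a vertex $u$ or~$\bu$ of the current copy of~$X$.
  The former is created in Step~4. The latter has no neighbor on the rails
  in~$T$, and the ball is tidy after Step~3. Hence neither has a neighbor
  on the rails when Step~5 begins. The comparators of that step use
  pairwise different segments, so they are all legal.

  Lemmas \ref{L:grow} and~\ref{L:attach} now show that we have a ball at
  every stage, so $S$ is a sphere. They also show that $S$ is shellable if
  $\Phi$ is satisfiable, because the initial cone is shellable. Finally,
  $p=O(|\Phi|)$, the sphere~$T$ has $p^{O(1)}$ triangles, and each round
  adds $O(|T|^2)$ tetrahedra.
\end{proof}

The \emph{local faces} of a round are the axes of its comparators, together
with the hinges, the open edges, and the endpoints of the open edges of its
copy of~$X$. Given an orientation of~$S$, we call a round \emph{quiet} if
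its local faces are regular and none of its tetrahedra is critical at a
vertex or an edge of a segment.

\begin{proposition}\label{P:quiet}
  If some orientation of~$S$ has a quiet round, then $\Phi$ is satisfiable.
\end{proposition}
\begin{proof}
  We work in the quiet round. As long as an edge stays on the boundary of
  the growing ball, the tetrahedra around it form a path. A covering, an
  unfolding, or a flip adds at most one tetrahedron to this path, at one of
  its ends.

  For the edge~$s_j$, consider the tetrahedra added during the round at the
  end that carries the marked triangle. None of them is critical at~$s_j$.
  So their triangles containing~$s_j$ all point forward or all point
  backward, and we say accordingly that $s_j$ is forward or backward. Every
  comparator of the round that uses~$s_j$ is attached at this end. By
  Lemma~\ref{L:comparator}, the comparators of Step~2 force $s_1,\dots,s_k$
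  to be all forward or all backward. Reversing all the triangles of~$S$
  keeps the round quiet, so we may assume that they are all forward.

  Now let $g$ be an open edge, and let $g\cup q$ be one of its end
  triangles. The pair $(g,q)$ has five comparators in Step~5. At most four
  tetrahedra of~$S$ are critical at an endpoint of~$g$, so one of the five
  cores contains none of them. Lemma~\ref{L:comparator} applies to this
  comparator, and shows that its triangle $124\supset g$ points forward.
  Around~$g$, this triangle lies beyond the end triangle $g\cup q$, and it
  points away from the tetrahedra of~$X$.

  The same holds at the other end triangle of~$g$. In the cycle of
  tetrahedra around~$g$, the two triangles just found point towards each
  other along the path that avoids~$X$. This path therefore contains the
  unique sink at~$g$. So no tetrahedron of~$X$ is a sink at an open edge,
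  and Lemma~\ref{L:logic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  If $\Phi$ is satisfiable, then $S$ is shellable by
  Proposition~\ref{P:sphere}. Conversely, suppose that $S$ is
  partitionable. By Lemma~\ref{L:regular}, it has an orientation in which
  all vertices and edges are regular. Each of the $3kp$ segments has three
  vertices and two edges, so at most $30kp$ tetrahedra are critical at one
  of these faces. There are $p^2>30kp$ rounds, so one of them is quiet, and
  $\Phi$ is satisfiable by Proposition~\ref{P:quiet}. The NP-hardness now
  follows from Theorem~\ref{T:planar}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variants}\label{S:variants}

The theorem holds in higher dimensions, and for a restricted class of
spheres. A $d$-dimensional complex is \emph{constructible} if it is a
simplex, or the union of two constructible $d$-complexes whose intersection
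is a constructible $(d-1)$-complex. Shellable complexes are constructible.
Benedetti and Menara~\cite{benm} recently showed that the converse fails
for spheres.

\begin{corollary}
  For every fixed $d\geq3$, it is NP-hard to distinguish shellable
  $d$-spheres from constructible $d$-spheres that are not partitionable.
\end{corollary}
\begin{proof}
  The sphere~$S$ is obtained by attaching shellable balls along disks, and
  a last one along a 2-sphere, so it is constructible. Suspend it $d-3$
  times. Suspension preserves shellability and constructibility.
  Conversely, a partitioning of a complex induces one on the link of each
  vertex~$x$, made of the intervals $[R(F)\setminus x,F\setminus x]$ with
  $x\in F$. So the suspension of a non-partitionable complex is not
  partitionable.
\end{proof}

Next, partitionings are hard to find even approximately. A \emph{packing}
is a family of pairwise disjoint intervals $[R(F),F]$, one for each facet.
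Packings always exist, and partitionings are the packings that miss no
face.

\begin{corollary}
  There is a constant $\delta>0$ for which it is NP-hard to distinguish,
  given a 3-sphere with $t$ tetrahedra, whether it is shellable or every
  packing misses at least $t^\delta$ faces.
\end{corollary}
\begin{proof}
  Let $\Phi$ be unsatisfiable, and consider a packing of~$S$ that misses
  $m$ faces. Direct the missed triangles arbitrarily, and the others away
  from their owners. For a vertex or an edge~$\sigma$, let $m_\sigma$ be
  the number of missed faces containing~$\sigma$. No tetrahedron is missed,
  so $\sum_\sigma m_\sigma\leq6m$.

  The proof of Lemma~\ref{L:regular} shows that $\sigma$ is regular if
  $m_\sigma=0$. In general, a source at~$\sigma$ either owns~$\sigma$ or is
  left by a missed triangle containing~$\sigma$, so there are at most
  $1+m_\sigma$ sources. The same bound holds for sinks. For an edge, there
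  are as many sinks as sources. For a vertex~$x$, every sink satisfies
  $R(F)\cup x=F$, and by~\eqref{E:euler} at most $1+m_x$ tetrahedra do.

  Hence at most $30kp+12m$ tetrahedra are critical at a vertex or an edge
  of a segment. No face is local to two rounds, so at most $6m$ rounds have
  a local face that is not regular. By Proposition~\ref{P:quiet} no round
  is quiet, so $p^2\leq30kp+18m$. Since $p\geq60k$, we get $m\geq p^2/36$,
  while $t=p^{O(1)}$.
\end{proof}

Our last variant is algebraic. Let $I$ be a monomial ideal in
$P=\Bbbk[x_1,\dots,x_n]$, where $\Bbbk$ is a field. The \emph{Stanley
depth} of $P/I$ is the largest~$s$ such that $P/I$ is a direct sum, as a
vector space, of free modules $\mu\,\Bbbk[Z]$, where $\mu$ is a monomial
and $Z$ is a set of at least~$s$ variables.

\begin{corollary}
  Given a squarefree monomial ideal~$I$, it is NP-hard to decide whether
  the Stanley depth of $P/I$ is at least its depth, even when $P/I$ is
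  Gorenstein of Krull dimension four.
\end{corollary}
\begin{proof}
  Let $I$ be generated by the minimal non-faces of~$S$. They have at most
  five vertices, so they can be listed in polynomial time. As $S$ is a
  3-sphere, $P/I$ is Gorenstein of dimension
  four~\cite[Section~II.5]{stanley}. For the ring of a Cohen--Macaulay
  complex, the Stanley depth is at least the depth if and only if the
  complex is partitionable~\cite[Corollary~4.5]{hjy}.
\end{proof}

Our counting argument needs rail vertices that belong to many rounds, and
these have unbounded degree. We do not know whether
\textsc{Sphere-Partitionability} remains NP-hard when every vertex lies in
a bounded number of tetrahedra.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
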